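\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{Stable pairs and rank one Quot schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a rank $2$ bundle on a curve $C$ of genus $g$. Gillam showed that the stable pairs on $E$ in class $2[C]$ fixed by scaling form products of Quot schemes. He determined their obstruction theory and virtual normal bundle, and related the resulting invariants to the $2^g$ maximal subbundles of a generic $E$. We give a short proof. A single exact triangle describes the whole obstruction complex. Its fixed part is a $2\times 2$ matrix, which one column operation makes diagonal, and the diagonal entries give the obstruction complexes of the two Quot schemes.
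\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a rank $2$ bundle on a smooth projective curve $C$, and let $T=\mathbb{G}_m$ scale its fibers. The main result of Gillam's paper \cite{Gil} reduces the stable pairs (PT) theory of $E$ in class $2[C]$ to the schemes $\Quot^eE$ of rank one, degree $e$ subsheaves. The $T$-fixed locus is a disjoint union of products $\Quot^eE\times\Sym^nC$ \cite[Theorem 5.3]{Gil}. On each of them the fixed obstruction complex is the direct sum of those of the factors, the virtual class is the product class, and the virtual normal bundle is explicit \cite[Theorem 6.3, Lemma 6.1]{Gil}. The resulting integrals are evaluated by \cite[Theorem 2.5]{Gil}. We prove these statements, with no splitting or genericity assumption on $E$, as Theorems \ref{thm:fixed}, \ref{thm:main} and \ref{thm:numbers}. The application to maximal subbundles is Corollary \ref{cor:maximal}.

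The simplification lies in the hardest step, the obstruction theory. In \cite{Gil} the moving part is computed in $K$-theory and the fixed part by a separate argument. That argument examines resolutions degree by degree and chases three long exact sequences when $n=0$. It is then run again for general $n$, where an extension has to be split. In \S\ref{section:obstruction} we instead write the whole obstruction complex in terms of four vector bundles (Lemma \ref{lem:triangle}). Its weight zero part, for every $n$, is
\[
\O\oplus\O\longrightarrow \O(D)\oplus S^\vee E,\qquad (u_0,u_1)\longmapsto\bigl(u_0s,\ (u_0-u_1)j\bigr),
\]
where $s$ is the equation of the universal divisor $D$ and $j:S\to E$ is the universal subsheaf. The coordinates $u_0$ and $u_0-u_1$ exhibit the direct sum. The terms of nonzero weight give the virtual normal bundle.

The ingredients have precedents. The four bundles are those of the deformation complex of the ADHM quiver. For split $E$, Diaconescu \cite{Dia} identified stable pairs with ADHM sheaves by a relative Beilinson spectral sequence and compared their obstruction theories. That is the work closest in spirit to \S\ref{section:obstruction}, but we need neither the spectral sequence nor the comparison. The triangle \eqref{octahedron} is familiar from stable pairs on local surfaces \cite{PT3}, \cite{KT}, and weight zero parts of similar triangles are taken in \cite{GSY}. Comparing virtual classes through Siebert's formula \cite{Sie} is also standard, as in \cite{GT}. Monavari \cite{Mon} and Schimpf \cite{Sch} treat all curve classes for split $E$, using a two dimensional torus whose fixed loci are different.

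No new idea is claimed for the other two steps, which are proved here to keep the account complete. The description of the fixed locus in \S\ref{section:fixed} condenses Gillam's. In \S\ref{section:quot} we follow Okonek and Teleman \cite{OT}, who obtained the intersection numbers in a gauge theoretic setting by cutting the Quot scheme out of a projective bundle. This avoids both the induction of \cite{Gil} and the localization of Marian and Oprea \cite{MO}.

\subsection*{Conventions}
Schemes are of finite type over $\CC$, and $C$ is connected of genus $g$. Juxtaposition means tensor product over $\O=\O_{U\times C}$, where $U$ is the base of the family at hand, and $\vee$ means dual over $\O$. Pullbacks are suppressed. We write $p:U\times C\to U$ for the projection and $p_!$ for the class of $\bR p_*$ in $K$-theory. Projective bundles parameterize lines.

A sheaf on $U\times E$ is regarded as a module over $A=\Sym^*E^\vee$ on $U\times C$, and an equivariant sheaf as a graded module. The bundle $E$ has weight $1$, so degree $i$ means weight $-i$. The first Chern class of the weight $1$ character is $t$.

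\section{Quot schemes}\label{section:quot}

In this section $E$ has any rank $N\geq1$ and degree $d$. Let
\[
0\to S\xrightarrow{\,j\,}E\to Q\to0
\]
be the universal sequence on $\Quot^eE\times C$, and put $m=(1-g)N+d-Ne$. By the local criterion for flatness, a $U$-point of $\Quot^eE$ is the same as a line bundle $S$ on $U\times C$ of fiber degree $e$, with a map $j:S\to E$ that is nonzero on every fiber of $p$, up to isomorphism.

\subsection{Abel-Jacobi maps}
Let $J=\Pic^eC$, and let $L$ be a Poincar\'e bundle on $J\times C$, trivial along $J\times\{x_0\}$ for a point $x_0\in C$. Choose an effective divisor $H\subset C$ of large degree, so that $L^\vee E(H)$ has no $\H^1$ on any fiber. Then
\[
V=p_*\bigl(L^\vee E(H)\bigr),\qquad W=p_*\bigl(L^\vee E(H)|_{J\times H}\bigr)
\]
are vector bundles on $J$, of ranks $v>0$ and $w$ with $v-w=m$. We have $\bR p_*(L^\vee E)=[V\to W]$, and this remains true after any base change. Let $\rho:\PP V\to J$ be the projection.

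\begin{lem}\label{lem:zero}
The scheme $\Quot^eE$ is the zero scheme of the composite $\O(-1)\to V\to W$ on $\PP V$, and $S=L(-1)$.
\end{lem}

\begin{proof}
A line bundle $S$ of fiber degree $e$ on $U\times C$ has the form $LM$, for a unique map $U\to J$ and the line bundle $M=S|_{U\times\{x_0\}}$. A map $j:LM\to E$ is a map $M\to p_*(L^\vee E)$, that is, a map $M\to V$ whose composite to $W$ vanishes. It is nonzero on every fiber exactly when $M\to V$ is a subbundle. So the two schemes represent the same functor.
\end{proof}

\subsection{Virtual classes}\label{section:virtual}
The \emph{virtual tangent complex} $\TT$ of a perfect obstruction theory (POT) is the dual of the complex mapping to the cotangent complex. We use two general facts.

First, the zero scheme $Z$ of a section of a vector bundle $G$ on a smooth variety $X$ has a POT with $\TT=[TX\to G]|_Z$ \cite[\S6]{BF}. Its virtual class pushes forward to $c_{\rm top}(G)\cap[X]$, and equals $[Z]$ if $Z$ has the expected dimension \cite[Proposition 14.1]{Ful}.

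Second, if a projective scheme $Z$ has a POT with $\TT$ of rank $r$, then Siebert's formula \cite[Theorem 4.6]{Sie} states that
\begin{equation}\label{siebert}
[Z]^{\vir}=\bigl\{c(\TT)^{-1}\cap c_F(Z)\bigr\}_r .
\end{equation}
Here $c_F(Z)$ is Fulton's canonical class, which depends only on the scheme $Z$. Thus $[Z]^{\vir}$ depends only on $Z$ and the $K$-theory class of $\TT$.

Lemma \ref{lem:zero} gives a POT on $\Quot^eE$. By the Euler sequence and the triviality of $TJ$, its virtual tangent class is
\[
g-1+V(1)-W(1)=p_!(S^\vee E)-p_!\O=p_!\sHom(S,Q).
\]
By \eqref{siebert}, it therefore defines the usual class $[\Quot^eE]^{\vir}$ of \cite{MO}, \cite{Gil}, whose virtual tangent complex is $\bR p_*\sHom(S,Q)$. This class has dimension $m+g-1$.

\subsection{Tautological classes}
We recall the standard formulas for $L$ \cite[VIII.2]{ACGH}. Let $\eta\in\H^2(C)$ be the point class and $\delta_1,\dots,\delta_{2g}$ a symplectic basis of $\H^1(C)$. Then $c_1(L)=e\eta+\gamma$ with $\gamma=\sum_i b_i\otimes\delta_i$, where the $b_i$ form a basis of $\H^1(J)$. With $\theta=\sum_{i=1}^g b_ib_{g+i}$ we have
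\[
\ch L^\vee=1-e\eta-\gamma-\eta\theta,\qquad \int_J b_1b_{g+1}\cdots b_gb_{2g}=1.
\]
By Lemma \ref{lem:zero}, $c_1(S^\vee)=a-\gamma-e\eta$ with $a=c_1(\O(1))$. The \emph{tautological classes} are the polynomials in $a$ and the $b_i$. As in \cite{Gil}, a product of distinct classes $b_ib_{g+i}$ is an \emph{even} monomial. A monomial in the $b_i$ is \emph{odd} if it is not even up to sign.

\begin{thm}\label{thm:numbers}
Suppose $0\le k\le g$ and $m-1+k\ge0$. For $b\in\H^{2g-2k}(J)$,
\[
\int_{[\Quot^eE]^{\vir}}a^{m-1+k}\,b=N^k\int_J\frac{\theta^k}{k!}\,b .
\]
This equals $N^k$ if $b$ is an even monomial and $0$ if $b$ is an odd monomial. In particular, if the expected dimension is zero, the virtual class has degree $N^g$.
\end{thm}

\begin{proof}
Grothendieck-Riemann-Roch gives
\[
\ch(V-W)=p_*\bigl((1-e\eta-\gamma-\eta\theta)(N+d\eta)(1+(1-g)\eta)\bigr)=m-N\theta,
\]
so $c(W-V)=\exp(N\theta)$ by Newton's identities. The definition of Segre classes says $\rho_*a^{v-1+i}=c_i(-V)$, which is zero for $i<0$. Hence
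\[
\rho_*\bigl(a^{m-1+k}c_w(W(1))\bigr)=\sum_{i=0}^w c_i(W)\,\rho_*a^{v-1+k-i}=c_k(W-V)=\frac{(N\theta)^k}{k!},
\]
which proves the formula. Now $\theta^k/k!$ is the sum of the even monomials of degree $2k$. Exactly one of them is complementary to an even $b$, and none is complementary to an odd $b$. The last assertion is the case $k=g$, $b=1$.
\end{proof}

\section{Curve Counting}

From now on $E$ has rank $2$ and degree $d$. A \emph{stable pair} on $E$ is a pure one dimensional sheaf $F$ with proper support, together with a section $s:A\to F$ whose cokernel has finite length. The pairs of class $2[C]$ and Euler characteristic $\chi$ have a fine moduli space $P=P_\chi(E,2)$, open in the space of pairs on the projective completion of $E$.

The space $P$ carries a $T$-equivariant POT \cite[\S2]{PT}. For a family over $U$, put $I^\bullet=[A\to F]$, in degrees $0$ and $1$. The virtual tangent complex of $P$ pulls back to
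\begin{equation}\label{tangent}
\TT=\bR p_*\bR\sHom_A(I^\bullet,I^\bullet)_0[1],
\end{equation}
where the subscript denotes the traceless part.

On the fixed scheme $P^T$, the weight zero part $\TT^{\rm fix}$ is the virtual tangent complex of a POT \cite[Proposition 1]{GP}. The class of the remaining part in equivariant $K$-theory is the virtual normal bundle $N^{\vir}$. The \emph{residue invariants} are
\[
P_{\chi,2}(E)=\int_{[P^T]^{\vir}}e_T(-N^{\vir}).
\]
The Donaldson-Thomas (DT) invariants $I_{\chi,2}(E)$ are defined in the same way on the Hilbert scheme of curves, with the ideal sheaf in place of $I^\bullet$.

\section{$T$ fixed pairs}\label{section:fixed}

Let $D$ be the universal divisor on $\Sym^nC\times C$.

\begin{thm}\label{thm:fixed}
There is an isomorphism of schemes
\[
P_\chi(E,2)^T\cong\coprod_{2-2g+2n-e=\chi}\Quot^eE\times\Sym^nC .
\]
The universal sheaf is $F=\O(D)\oplus S^\vee(D)$, with summands in degrees $0$ and $1$. The section $s$ is the equation of $D$, and $E^\vee$ acts through $j^\vee:E^\vee\to S^\vee$.
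\end{thm}

\begin{proof}
Families of stable pairs have no nontrivial automorphisms. So a $U$-point of $P^T$ is a family $(F,s)$ in which $F=\bigoplus F_i$ is a graded $A$-module and $s$ has degree $0$. The support of $F$ is proper and affine over $U\times C$, hence finite, so $F$ is coherent over $\O$. It is flat over $U$ and, by purity, torsion free of rank $2$ on each fiber of $p$. Thus $F$ and its summands $F_i$ are vector bundles.

At the generic point of a fiber, $s$ presents $F$ as a two dimensional graded quotient of a polynomial ring generated in degree $1$. Such a quotient has dimension one in each of the degrees $0$ and $1$. Hence $F=F_0\oplus F_1$ is a sum of two line bundles.

A graded $A$-module structure on such a sum is an arbitrary map $E^\vee F_0\to F_1$, or equivalently a map $j:S\to E$ with $S=F_0F_1^\vee$. The resulting sheaf is flat over $U$ and pure on fibers. A section $s$ of $F_0$ generates it at the generic point of a fiber exactly when $s$ and $j$ are both nonzero on that fiber. So stability says precisely that $(F_0,s)$ is a $U$-point of $\Sym^nC$ and $(S,j)$ is a $U$-point of $\Quot^eE$, for locally constant $n$ and $e$.

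These constructions are mutually inverse and commute with base change. Finally, $\chi=(1-g+n)+(1-g+n-e)$ by Riemann-Roch.
\end{proof}

The union is finite, since $n\geq0$ and $\Quot^eE$ is empty for large $e$.

\section{Obstruction Theory}\label{section:obstruction}

Fix a piece $Y=\Quot^eE\times\Sym^nC$ of the fixed locus, with its universal pair $(F,s)$. Let $\mu:F\to FE$ be the action of $E^\vee$. We work in the equivariant derived category of $\O$-modules on $Y\times C$.

\begin{lem}\label{lem:triangle}
There is an exact triangle
\[
K^\bullet\to\bR\sHom_A(I^\bullet,I^\bullet)_0[1]\to F^\vee\,{\wedge^2E},
\]
where $K^\bullet$ is a complex
\[
F^\vee F\xrightarrow{\ \partial\ }F\oplus F^\vee FE\longrightarrow F^\vee F\,{\wedge^2E}
\]
in degrees $-1,0,1$, with $\partial u=(us,\ \mu u-u\mu)$.
\end{lem}

\begin{proof}
Consider the maps
\[
A\to\bR\sHom_A(I^\bullet,I^\bullet)\to\bR\sHom_A(I^\bullet,A)
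\]
given by the identity of $I^\bullet$ and by the first arrow of the triangle $I^\bullet\to A\to F$. The first map is split by the trace, so its cone is the traceless part. The second has cone $\bR\sHom_A(I^\bullet,F)$. The composite is the $A$-dual of $I^\bullet\to A$, so its cone is $\bR\sHom_A(F,A)[1]$. The octahedral axiom gives an exact triangle
\begin{equation}\label{octahedron}
\bR\sHom_A(I^\bullet,F)\to\bR\sHom_A(I^\bullet,I^\bullet)_0[1]\to\bR\sHom_A(F,A)[2].
\end{equation}

Both outer terms are computed by the Koszul resolution. Any graded $A$-module $M$ which is a vector bundle over $\O$ has the equivariant locally free resolution
\begin{equation}\label{koszul}
0\to A\otimes M\,{\wedge^2E^\vee}\to A\otimes ME^\vee\to A\otimes M\to M\to0 .
\end{equation}
For a local basis $x,y$ of $E^\vee$, this is the Koszul complex of $x\otimes1-1\otimes x$ and $y\otimes1-1\otimes y$. It is exact because it arises by applying $\otimes_AM$ to the Koszul resolution of the diagonal $A\otimes A\to A$, a bounded exact complex of flat $A$-modules.

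Take $M=F$ and apply $\sHom_A(-,A)$. By self-duality of the Koszul complex, we get the resolution \eqref{koszul} of $F^\vee\,{\wedge^2E}$, with the transposed action, placed in degrees $0,1,2$. So the right term of \eqref{octahedron} is $F^\vee\,{\wedge^2E}$.

Applying $\sHom_A(-,F)$ instead gives
\[
\bR\sHom_A(F,F)=[\,F^\vee F\to F^\vee FE\to F^\vee F\,{\wedge^2E}\,],
\]
with first differential $u\mapsto\mu u-u\mu$. The left term of \eqref{octahedron} is the cone of the map from this complex to $\bR\sHom_A(A,F)=F$ induced by $s$. Since $s$ lifts to the section $1\otimes s$ of $A\otimes F$, that map is $u\mapsto us$. Its cone is $K^\bullet$.
\end{proof}

In the next statement we abbreviate $\O(D)$ to $D$.

\begin{thm}\label{thm:main}
In the derived category of $Y$,
\[
\TT^{\rm fix}\cong\bR p_*\sHom(S,Q)\oplus T\Sym^nC .
\]
The virtual class is $[Y]^{\vir}=[\Quot^eE]^{\vir}\times[\Sym^nC]$, and
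\begin{align*}
N^{\vir}={}&p_!\bigl(S^\vee D+D^\vee\,{\wedge^2E}+D^\vee S\,{\wedge^2E}+2E+SE\bigr)\\
&-p_!\bigl(S+S^\vee+2\,{\wedge^2E}+S\,{\wedge^2E}+S^\vee\,{\wedge^2E}\bigr).
\end{align*}
\end{thm}

\begin{proof}
The bundles $D$, $S$, $E$ have weights $0$, $1$, $1$. Substitute $F=D\oplus S^\vee D$ and $F^\vee F=\O^{\oplus2}\oplus S\oplus S^\vee$ in the four bundles of Lemma \ref{lem:triangle}, and sort the summands by weight:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{bundle}&\text{position}&\text{weight }0&\text{nonzero weight}\\ \hline
F^\vee F&-1&\O\oplus\O&S+S^\vee\\
F\oplus F^\vee FE&0&D\oplus S^\vee E&S^\vee D+2E+SE\\
F^\vee F\,{\wedge^2E}&1&0&(2+S+S^\vee)\,{\wedge^2E}\\
F^\vee\,{\wedge^2E}&0&0&D^\vee(1+S)\,{\wedge^2E}
\end{array}
\]
By \eqref{tangent}, $N^{\vir}$ is $p_!$ of the sum of the last column, with signs given by the positions. This is the stated formula.

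In weight zero the last two rows vanish, so $\TT^{\rm fix}$ is $\bR p_*$ of the two term complex $\partial:\O\oplus\O\to D\oplus S^\vee E$. Here $(u_0,u_1)$ is the endomorphism acting by $u_i$ on $F_i$. Since $\mu$ is the section $j$ of $\sHom(F_0,F_1E)=S^\vee E$, we have
\[
\partial(u_0,u_1)=\bigl(u_0s,\ (u_0-u_1)j\bigr).
\]
In the coordinates $u_0$ and $u_0-u_1$, the complex is the direct sum
\[
[\O\xrightarrow{\,s\,}\O(D)]\oplus[\O\xrightarrow{\,j\,}S^\vee E]\;\simeq\;\O_D(D)\oplus\sHom(S,Q),
\]
both maps being injective. As $\bR p_*\O_D(D)$ is the tangent bundle of the Hilbert scheme $\Sym^nC$, this proves the first assertion.

The fixed POT therefore has the same virtual tangent complex as the product POT on $Y$. By \eqref{siebert} they have the same virtual class, which is the product of the virtual classes of the factors \cite[Proposition 5.7]{BF}.
\end{proof}

\section{Computations}

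Theorems \ref{thm:fixed} and \ref{thm:main} give
\begin{equation}\label{sum}
P_{\chi,2}(E)=\sum_{2-2g+2n-e=\chi}\ \int_{[\Quot^eE]^{\vir}\times[\Sym^nC]}e_T(-N^{\vir}).
\end{equation}
The second factor is $\Quot^{-n}\O_C$, which has the expected dimension and universal subsheaf $\O(-D)$. By Grothendieck-Riemann-Roch, the integrand is a polynomial in $t^{\pm1}$ and the tautological classes of the two factors. So Theorem \ref{thm:numbers}, with $N=2$ and $N=1$, evaluates every term of \eqref{sum}.

\subsection{Maximal subbundles}
Suppose $d$ and $g$ have opposite parity. Define $e$ by $d-2e=g-1$, so that $\Quot^eE$ has expected dimension zero, and put $\chi=2-2g-e$.

\begin{corollary}\label{cor:maximal}
For every such $E$,
\[
P_{\chi,2}(E)=(2t^2)^{2g-2-d}\deg[\Quot^eE]^{\vir}=2^{3g-2-d}\,t^{4g-4-2d}.
\]
If $\Quot^eE$ is finite, then it has length $2^g$ and its points are the line subbundles of maximal degree. In that case $I_{\chi,2}(E)=P_{\chi,2}(E)$, and both fixed loci equal $\Quot^eE$, a subbundle corresponding to the zero section doubled along it.
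\end{corollary}

\begin{proof}
The terms of \eqref{sum} come from $\Quot^{e+2n}E\times\Sym^nC$. The first factor has expected dimension $-4n$, so only $n=0$ contributes. There Theorem \ref{thm:main} gives
\[
N^{\vir}=p_!(2E-S-S^\vee\,{\wedge^2E})+p_!(SE-{\wedge^2E}).
\]
The two terms have weights $1$ and $2$, and each has rank $d+2-2g$ by Riemann-Roch. On a zero cycle only these ranks matter, so $e_T(-N^{\vir})$ acts as $(t\cdot2t)^{2g-2-d}$. The cycle has degree $2^g$ by Theorem \ref{thm:numbers}. This proves the formula.

Now let $\Quot^eE$ be finite. Its virtual class is then its fundamental class (\S\ref{section:virtual}), so it has length $2^g$. There is no rank one subsheaf $S'\subset E$ of degree $e+k$ with $k>0$, since the $S'(-kx)$, $x\in C$, would be infinitely many points of $\Quot^eE$. Hence the points of $\Quot^eE$ are saturated, and they are the maximal line subbundles.

By Theorem \ref{thm:fixed}, it follows that every fixed pair of class $2[C]$ has Euler characteristic at least $\chi$, and that $P_\chi(E,2)^T=\Quot^eE$. On this locus $A\to\O\oplus S^\vee$ is surjective and defines the zero section doubled along $S$.

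Conversely, let $Z$ be a $T$-invariant curve of class $2[C]$ with $\chi(\O_Z)=\chi$. Then $\O_Z$ is pure, for otherwise its quotient by the maximal subsheaf of finite length would be a fixed pair of smaller Euler characteristic. So both fixed loci lie in the open subscheme of Cohen-Macaulay curves, which is common to the Hilbert scheme and the space of pairs. There $I^\bullet$ is the ideal sheaf, so the two obstruction theories, and hence the two invariants, agree.
\end{proof}

For generic $E$ the scheme $\Quot^eE$ is known to be finite and reduced; see \cite[Proposition 2.4]{OT} and \cite[\S4]{Hol}. The common DT and PT invariant then counts $2^g$ distinct double curves, each with weight $(2t^2)^{2g-2-d}$.

\end{document}
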